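\documentclass[3p, numbers]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}

\newcommand{\f}{\varphi}
\newcommand{\ps}{\psi}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\Si}{\Sigma}
\newcommand{\De}{\Delta}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\m}{\mathbf}
\newcommand{\fm}{\mathrm{Fm}}
\newcommand{\lgc}[1]{\mathrm{#1}}
\newcommand{\der}[1]{\vdash_{\lgc{#1}}}
\newcommand{\sn}{{\sim}}
\renewcommand{\iff}{\enspace\Longleftrightarrow\enspace}

\begin{document}
\begin{frontmatter}
\journal{ArXiv}
\title{Theorems of Alternatives and the Multiplicative Fragments of Uninorm Logics}
\author{Claude}
\date{Autonomous unpublished manuscript}

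\begin{abstract}
Uninorm logic $\lgc{UL}$ and its involutive extension $\lgc{IUL}$ are the logics of commutative residuated chains without and with an involution. It is proved that their implicational and multiplicative fragments cannot be axiomatized with finitely many variables. Indeed, no multiplicative axiom system that is sound for $\lgc{IUL}$ and uses a bounded number of variables derives all the implicational theorems of $\lgc{UL}$, whatever its rules of inference. A complete characterization is also given of the axiomatic extensions of uninorm logic in which every derivable disjunction is witnessed by multiplicative combinations of its disjuncts. These logics all satisfy one explicit theorem of alternatives, which covers Gordan's theorem, Avron's theorem for R-mingle, and every axiomatic extension of monoidal t-norm logic. No theorem of this kind holds for $\lgc{UL}$ or $\lgc{IUL}$.
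\end{abstract}
\end{frontmatter}

\section{Introduction}\label{sec:intro}

In~\cite{CGM20} Colacito, Galatos, and Metcalfe identified a pattern shared by Avron's theorem for R-mingle~\cite{Avr87} and Gordan's theorem on linear inequalities. For a family of extensions $\lgc{L}$ of $\lgc{IUL^-}$ (involutive uninorm logic without additive constants), they proved the ``theorem of alternatives''
\begin{equation}\label{eq:linear}
\Si \der{L} \f_1 \lor \ldots \lor \f_n \iff \Si \der{L} \la_1\f_1 + \cdots + \la_n\f_n \ \text{ for some $\la_1,\ldots,\la_n\in\N$ not all $0$,}
\end{equation}
where the $\f_i$ and the members of $\Si$ are multiplicative, that is, contain neither $\land$ nor $\lor$. They also axiomatized the multiplicative fragments of these logics. Their condition for~\eqref{eq:linear} is a sufficient one, and~\eqref{eq:linear} itself forces the law of excluded middle. They closed by suggesting that a weaker theorem of alternatives might help to prove standard completeness for $\lgc{IUL}$. A proof of standard completeness by other means has been given by Wang (see~\cite{Wan26} for the revised version), but two basic questions remain. Which logics have a theorem of alternatives of any form? And can the multiplicative fragments of the logics $\lgc{UL}$ and $\lgc{IUL}$ of Metcalfe and Montagna~\cite{MM07} be axiomatized in a similar way?

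The first part of this paper answers the first question for axiomatic extensions of $\lgc{UL^-}$, with no assumption of involutivity. We allow the linear combination in~\eqref{eq:linear} to be replaced by any finite set of formulas, built from the disjuncts using $\to$, $\cdot$, and $1$, that schematically entails their disjunction in $\lgc{UL^-}$. In Section~\ref{sec:alternatives}, we show that a logic has such a \emph{weak theorem of alternatives} if and only if it is axiomatized by multiplicative formulas and derives certain explicit two-variable formulas (Theorem~\ref{t:toa}). Although no shape is prescribed for the witnesses, one shape always suffices: for a fresh variable $p$,
\[
\Si \der{L} \f_1 \lor \ldots \lor \f_n \iff \Si \der{L} \big((\f_1\to p)^{k_1}\cdots(\f_n\to p)^{k_n}\cdot(p\to 1)^{k}\big)\to p \ \text{ for some $k_1,\ldots,k_n,k\in\N$.}
\]
The logics so characterized include all axiomatic extensions of $\lgc{IUL^-}$ satisfying~\eqref{eq:linear}, all axiomatic extensions of monoidal t-norm logic $\lgc{MTL}$, and uninorm mingle logic.

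The second part of the paper concerns fragments. In the presence of weakening these are well understood: Cintula, H{\'a}jek, and Hor{\v c}{\'\i}k~\cite{CHH07} showed, in particular, that the implicational fragment of $\lgc{MTL}$ is obtained from $\lgc{BCK}$ by adding the single axiom $((p\to q)\to r)\to(((q\to p)\to r)\to r)$. Without weakening, the general methods for axiomatizing logics of chains make use of a disjunction (see, e.g.,~\cite{CHN13}). In Section~\ref{sec:fragments}, we show that a weak theorem of alternatives yields an axiomatization of the multiplicative fragment needing only three variables beyond the axioms of the logic, and we record an infinite axiomatization for the fragments of $\lgc{UL^-}$ and $\lgc{IUL^-}$. In Section~\ref{sec:parity}, we prove our main result (Theorem~\ref{t:main}):
\begin{quote}
\emph{For each $n\in\N$, some purely implicational theorem of $\lgc{UL^-}$ cannot be derived from the multiplicative axioms and rules in at most $n$ variables that are sound for $\lgc{IUL^-}$.}
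\end{quote}
Hence no logic between $\lgc{UL^-}$ and $\lgc{IUL^-}$ has a sound finite axiom system for its implicational or multiplicative theorems, and the same holds with additive constants. We also show that these logics have no theorem of alternatives even if the witnesses may use negation.

A related result is Repnitskii's theorem that the inverse-free reducts of abelian lattice-ordered groups generate a variety that is not finitely based (\cite{Rep83}; see also~\cite{CGMS21}). There the lattice operations are kept and residuals are dropped; here the opposite is done. Note also that a compactness argument with discretely ordered cyclic groups shows that the multiplicative \emph{consequence relation} of $\lgc{UL^-}$ is not finitely axiomatizable. That argument applies equally to Abelian logic, and says nothing about theorems or the number of variables.

\section{Preliminaries}\label{sec:prelim}

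Let $\fm_\ell$ be the set of formulas built from countably many variables using $\land,\lor,\cdot,\to,1,0$, and let $\fm_m$ be the set of \emph{multiplicative} formulas, which omit $\land$ and $\lor$. A formula is \emph{implicational} if its only connective is $\to$, and \emph{$0$-free} if it omits $0$. We define
\[
\lnot\f := \f\to 0, \qquad \f+\ps := \lnot\f\to\ps, \qquad \sn\f := \f\to 1, \qquad \la * \f := (\sn\f)^{\la-1}\to\f \quad (\la\in\N^+),
\]
and write $\f^k$ and $k\f$ for the $k$-fold product and sum, where $\f^0 := 1$ and $0\f := 0$. The same notation is used for elements of algebras. Axioms are regarded as rules with no premises, and an axiom system may use all substitution instances of its rules. A rule $\Si/\f$ is \emph{sound} for a logic $\lgc{L}$ if $\Si\der{L}\f$. The axiomatic extension of $\lgc{L}$ by a set of formulas $\mathcal{A}$ is denoted by $\lgc{L}\oplus\mathcal{A}$. The \emph{multiplicative} and \emph{implicational fragments} of $\lgc{L}$ are the restrictions of $\der{L}$ to the corresponding formulas.

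By a \emph{residuated pomonoid} we mean a structure $\m{A}=\langle A,\le,\cdot,\to,1\rangle$ where $\le$ is a partial order, $\langle A,\cdot,1\rangle$ is a commutative monoid, and $ab\le c$ if and only if $b\le a\to c$. Homomorphisms preserve $\le$, $\cdot$, $\to$, and $1$. To interpret formulas, we designate an arbitrary element as $0$, and call $\m{A}$ \emph{involutive} if $\lnot\lnot a=a$ for all $a\in A$. A formula \emph{holds} under a valuation if its value is at least $1$. A \emph{chain} is a totally ordered residuated pomonoid, with $\land$ and $\lor$ interpreted as minimum and maximum.

Let $\lgc{UL^-}$ be uninorm logic~\cite{MM07} without additive constants and $\lgc{IUL^-} := \lgc{UL^-}\oplus\{\lnot\lnot p\to p\}$. For $\lgc{L}=\lgc{UL^-}\oplus\mathcal{A}$, an \emph{$\lgc{L}$-chain} is a chain in which the members of $\mathcal{A}$ hold under all valuations. We need only the following standard facts about these finitary logics.

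\begin{Proposition}[cf.~\cite{MM07,GJKO07}]\label{p:standard}
Let $\lgc{L}$ be an axiomatic extension of $\lgc{UL^-}$ and $\Si\cup\{\f,\ps\}\subseteq\fm_\ell$.
\begin{itemize}
\item[\rm (a)] $\Si\der{L}\f$ if and only if $\f$ holds under every valuation into an $\lgc{L}$-chain under which all members of $\Si$ hold.
\item[\rm (b)] $\Si\cup\{\f\}\der{L}\ps$ if and only if $\Si\der{L}(\f\land 1)^k\to\ps$ for some $k\in\N$.
\item[\rm (c)] $\f$ is equivalent in $\lgc{UL^-}$ to a conjunction of disjunctions of multiplicative formulas.
\end{itemize}
\end{Proposition}

The implicational logic $\lgc{BCI}$ has modus ponens as its only rule and the axioms
\[
(p\to q)\to((q\to r)\to(p\to r)), \qquad (p\to(q\to r))\to(q\to(p\to r)), \qquad p\to p.
\]
Multiplicative intuitionistic linear logic $\lgc{MILL}$, over $\fm_m$, has in addition the axioms
\[
(p\to(q\to r))\to(pq\to r), \qquad p\to(q\to pq), \qquad p\to(1\to p), \qquad 1.
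\]
In implicational contexts, $\f_1\cdots\f_k\to\ps$ stands for $\f_1\to(\cdots\to(\f_k\to\ps))$, which is $\ps$ when $k=0$.

\begin{Lemma}[cf.~\cite{Avr88}]\label{l:deduction}
If $\lgc{L}$ is an axiomatic extension of $\lgc{BCI}$ or $\lgc{MILL}$, then $\Si\cup\{\f\}\der{L}\ps$ if and only if $\Si\der{L}\f^k\to\ps$ for some $k\in\N$.
\end{Lemma}

A \emph{filter} of a residuated pomonoid $\m{A}$ is an upward closed submonoid $F$. It determines a quotient $\m{A}/F$ in which $[a]\le[b]$ if and only if $a\to b\in F$. We call $F$ \emph{linear} if $\m{A}/F$ is a chain. The theories of an axiomatic extension of $\lgc{MILL}$ correspond to the filters of its Lindenbaum algebra, which is a residuated pomonoid.

Given an idempotent $u\ge 1$, we call $a$ \emph{$u$-invariant} if $au=a$. For example, $a\to a$ is always such an idempotent, and $a$ is $(a\to a)$-invariant.

\begin{Lemma}\label{l:invariant}
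Let $u\ge 1$ be an idempotent of a residuated pomonoid.
\begin{itemize}
\item[\rm (a)] If $a$ is $u$-invariant, then so are $ab$, $a\to b$, and $b\to a$ for every $b$. Moreover, $a\ge 1$ implies $a\ge u$, and $a\le 1$ implies $a\le\sn u$. If $u>1$, then $\sn u<1$.
\item[\rm (b)] Let $g,h,w$ be $u$-invariant with $gh=u$, and write $g^{-i}$ for $h^i$. For each $0$-free $t(p_1,p_2)\in\fm_m$, there exist $\alpha,\beta\in\Z$ such that $t(g^iw,g^jw)=g^{\alpha i+\beta j}\,t(w,w)$ for all $i,j\in\Z$.
\end{itemize}
\end{Lemma}
\begin{proof}
Part (a) is immediate from residuation. For (b), note that $g\to c=hc$ and $h\to c=gc$ whenever $c$ is $u$-invariant. Hence
\begin{align*}
ga\to b &= g\to(a\to b)=h(a\to b) && \text{if $a$ or $b$ is $u$-invariant,}\\
a\to gb &= h\to(a\to b)=g(a\to b) && \text{if $b$ is $u$-invariant,}
\end{align*}
and likewise with $g$ and $h$ exchanged. The claim follows by induction on $t$. Subformulas containing a variable take $u$-invariant values by (a), while the others take the value $1$ and are assigned $\alpha=\beta=0$.
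\end{proof}

In particular, taking $u=1$ in this proof gives $ga\to b=g^{-1}(a\to b)$ and $a\to gb=g(a\to b)$ for any invertible $g$.

\section{Theorems of Alternatives}\label{sec:alternatives}

A \emph{certificate} is a finite set $\De(p_1,\ldots,p_n)$ of $0$-free multiplicative formulas in the variables shown such that $\De\der{UL^-}p_1\lor\ldots\lor p_n$. We say that an axiomatic extension $\lgc{L}$ of $\lgc{UL^-}$ has a \emph{weak theorem of alternatives} if for all $\Si\cup\{\f_1,\ldots,\f_n\}\subseteq\fm_m$,
\[
\Si\der{L}\f_1\lor\ldots\lor\f_n \iff \Si\der{L}\De(\f_1,\ldots,\f_n)\ \text{ for some certificate $\De$,}
\]
where deriving a set means deriving each of its members. The right-to-left direction always holds. It will turn out that the following certificates are the only ones ever needed.

\begin{Lemma}\label{l:certificate}
For all $\la\in\N^+$ and $k_1,\ldots,k_n\in\N$, we have $\{\la*p\}\der{UL^-}p$, and the set of formulas
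\[
(p_1\to p_j)^{k_1}\cdots(p_n\to p_j)^{k_n}\to\la*p_j \qquad (1\le j\le n)
\]
is a certificate.
\end{Lemma}
\begin{proof}
If $c<1$ in a chain, then $\sn c\ge 1$ and so $\la*c\le c<1$. This proves the first claim. If the displayed formulas hold in a chain and $p_j$ has the largest value among $p_1,\ldots,p_n$, then $\la*p_j$ holds, and hence so does $p_j$.
\end{proof}

For $r\in\N^+$ and $k\in\N$, we define
\[
\beta_{r,k} := (\sn\f\cdot\sn\ps)^k\to\big((\sn\ps\to\f)\lor(\sn\f\to\ps)\big), \quad\text{where $\f=(p\to q)^r$ and $\ps=(q\to p)^r$,}
\]
and call $\lgc{L}$ \emph{weakly balanced} if for each $r\in\N^+$ there exists $k\in\N$ such that $\der{L}\beta_{r,k}$. We show first that this condition is forced by certificates of any shape.

\begin{Lemma}\label{l:necessary}
Let $\lgc{L}$ be an axiomatic extension of $\lgc{UL^-}$, let $r\in\N^+$, and let
\[
\Si_r := \{(q_1\to q_2)^r\to p_1,\ (q_2\to q_1)^r\to p_2\}.
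\]
If $\Si_r\der{L}\De$ for some certificate $\De(p_1,p_2)$, then $\der{L}\beta_{r,k}$ for some $k\in\N$.
\end{Lemma}
\begin{proof}
Call a pair $(x,y)$ in an $\lgc{L}$-chain \emph{covered} if $x\ge(a\to b)^r$ and $y\ge(b\to a)^r$ for some $a,b$ in the chain. In this case, $t(x,y)\ge 1$ and $t(y,x)\ge 1$ for all $t\in\De$. We prove two claims about an arbitrary $\lgc{L}$-chain $\m{C}$.

\smallskip\noindent
\emph{Claim 1. Let $u\ge 1$ be idempotent and let $g,h,w$ be $u$-invariant with $gh=u$. If $(gw,hw)$ is covered, then $w\ge 1$.}

\smallskip
For each $t\in\De$, Lemma~\ref{l:invariant}(b) gives $t(w,w)^2=t(gw,hw)\,t(hw,gw)\ge 1$, and so $t(w,w)\ge 1$. Since $\De$ is a certificate, $w\ge 1$.

\smallskip\noindent
\emph{Claim 2. If $(1,y)$ is covered, then $\sn y\le 1$.}

\smallskip
Suppose that $v:=\sn y>1$, and let $u:=v\to v=\sn(yv)$.

If $u=1$, then $\sn((yv)^j)=1$ for all $j\in\N$, so $(yv)^jv\not\le 1$. Hence $v>1$ remains true in the quotient of $\m{C}$ by the filter generated by $yv$. In this quotient, $y$ is the inverse of $v$, so $y<1$. But Lemma~\ref{l:invariant}(b), with $g=y$ and $w=1$, gives $t(y,y)=t(1,y)\,t(y,1)\ge 1$ for all $t\in\De$, a contradiction.

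If $u>1$, let $z:=yu$. Then $y\le z\le yuv=yv\le 1$, so $(1,z)$ is covered and $z<1$ by Lemma~\ref{l:invariant}(a). The $u$-invariant elements of $\m{C}$, together with $1$, form a residuated pomonoid $\m{S}$ under the operations of $\m{C}$. Consider the filter
\[
F:=\{(s,s')\in S\times S\mid s>1,\text{ or } s=1\text{ and } s'\ge 1\}
\]
of $\m{S}\times\m{S}$. If $s_1,s_2\in S$ are not both $1$, then $s_1\to s_2$ and $s_2\to s_1$ are $u$-invariant, so one of them is at least $u>1$. It follows that $F$ is linear. Now $t((1,z),(z,1))=(t(1,z),t(z,1))\in F$ for all $t\in\De$, while neither $(1,z)$ nor $(z,1)$ is in $F$. So the chain $(\m{S}\times\m{S})/F$ shows that $\De$ is not a certificate, again a contradiction.

\smallskip
Now fix $a,b\in C$, and let $x:=(a\to b)^r$, $y:=(b\to a)^r$, and $d:=\sn x\cdot\sn y$. We show that $d\le 1$. Suppose that $d>1$, and let
\[
e:=x\cdot\sn x\le 1, \qquad u:=\sn x\to\sn x=\sn e, \qquad u':=\sn y\to\sn y.
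\]
By symmetry, we may assume that $u\le u'$. There are two cases.

Suppose first that $e^jd>1$ for all $j\in\N$, and pass to the quotient by the filter generated by $e$. There $d>1$ and $x$ is invertible, so $l:=a\to b$ is invertible. Hence $al\to b=1$ and $b\to al=l(b\to a)$, which shows that $(1,xy)$ is covered. Since $\sn(xy)\ge d>1$, this contradicts Claim~2.

Otherwise, let $j\ge 1$ be least such that $e^jd\le 1$. Then $e^{j-1}d$ is greater than $1$ and $u'$-invariant, so $u'\le e^{j-1}d\le\sn e=u$. That is, $u=u'=e^{j-1}d>1$. The elements $g:=e^{j-1}\cdot\sn y$, $h:=\sn x$, and $w:=\sn u<1$ are therefore $u$-invariant, and $gh=u$. Both $xh$ and $yg$ are $u$-invariant and at most $1$, hence at most $w$. So $x\le xhg\le gw$ and $y\le ygh\le hw$. Then $(gw,hw)$ is covered, contradicting Claim~1.

So $d\le 1$. If $d=1$, let $g:=\sn y$, $h:=\sn x$, and $w:=xh\lor yg$. Then $(gw,hw)$ is covered, and Claim~1 with $u=1$ gives $w\ge 1$. That is, $\sn y\le x$ or $\sn x\le y$. For $\f$ and $\ps$ as in the definition of $\beta_{r,k}$, we have shown that
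\[
\der{L}(\sn\f\cdot\sn\ps)\to 1 \quad\text{and}\quad \{\sn\f\cdot\sn\ps\}\der{L}(\sn\ps\to\f)\lor(\sn\f\to\ps).
\]
The result follows by Proposition~\ref{p:standard}(b).
\end{proof}

For the converse, we adapt the maximal theory argument of~\cite[Theorem~3.4]{CGM20}, with $\la*\f$ taking the place of $\la\f$.

\begin{Lemma}\label{l:sufficient}
Let $\mathcal{A}\subseteq\fm_m$ and suppose that $\lgc{L}=\lgc{UL^-}\oplus\mathcal{A}$ is weakly balanced. Let $\lgc{L_0}$ be the extension of $\lgc{MILL}\oplus\mathcal{A}$ by the multiplicative theorems of $\lgc{L}$ in at most three variables. Then for all $\Si\cup\{\f\}\subseteq\fm_m$,
\[
\Si\der{L}\f \iff \Si\der{L_0}\la*\f\ \text{ for some }\la\in\N^+.
\]
\end{Lemma}
\begin{proof}
The right-to-left direction follows from Lemma~\ref{l:certificate}. For the other direction we need two inequalities. In any residuated pomonoid, $(\la*c)(\sn c)^{\la-1}\le c$ and $(\mu*c)(\sn c)^{\mu}\le 1$, so
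\begin{equation}\label{eq:add}
(\la*c)(\mu*c)\le(\la+\mu)*c.
\end{equation}
Next, if $\der{L}\beta_{r,k}$, then for all $\la,\mu\in\N^+$, every $\lgc{L}$-chain satisfies
\begin{equation}\label{eq:key}
\big(((a\to b)^r\to\la*c)\cdot((b\to a)^r\to\mu*c)\big)^{k+1}\le\big((k+1)(\la+\mu)\big)*c.
\end{equation}
To see this, let $x:=(a\to b)^r$, $y:=(b\to a)^r$, $s:=x\to\la*c$, and $t:=y\to\mu*c$. Then $s(\sn c)^\la\le\sn x$ and $t(\sn c)^\mu\le\sn y$. By $\beta_{r,k}$ and symmetry, we may assume that $(\sn x\cdot\sn y)^k\cdot\sn y\le x$. Hence
\[
(st)^{k+1}(\sn c)^{(k+1)(\la+\mu)-1}\le(\sn x\cdot\sn y)^k\cdot\sn y\cdot s(\sn c)^{\la-1}\le xs(\sn c)^{\la-1}\le c,
\]
as required. Since~\eqref{eq:key} has three variables, it also holds in the Lindenbaum algebra $\m{A}$ of $\lgc{L_0}$.

Now suppose that $\Si\not\der{L_0}\la*\f$ for all $\la\in\N^+$, and let $c\in A$ be the class of $\f$. By Zorn's lemma, there is a filter $F$ of $\m{A}$ that is maximal among those containing the classes of the members of $\Si$ and no element $\la*c$. Suppose that $a\to b\notin F$ and $b\to a\notin F$. By maximality, there exist $f,f'\in F$ and $i,j,\la,\mu\in\N^+$ such that
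\[
f(a\to b)^i\le\la*c \quad\text{and}\quad f'(b\to a)^j\le\mu*c.
\]
Taking powers and using~\eqref{eq:add}, we find that $F$ contains $(a\to b)^{ij}\to(j\la)*c$ and $(b\to a)^{ij}\to(i\mu)*c$. By~\eqref{eq:key} with $r=ij$, it then contains $\nu*c$ for some $\nu\in\N^+$, a contradiction. So $\m{A}/F$ is a chain. It validates $\mathcal{A}$, and under the canonical valuation the members of $\Si$ hold, while $\f$ does not, since $c=1*c\notin F$. Hence $\Si\not\der{L}\f$.
\end{proof}

We can now state the characterization.

\begin{Theorem}\label{t:toa}
The following are equivalent for any axiomatic extension $\lgc{L}$ of $\lgc{UL^-}$:
\begin{itemize}
\item[\rm (i)] $\lgc{L}$ has a weak theorem of alternatives.
\item[\rm (ii)] $\lgc{L}$ is weakly balanced and $\lgc{L}=\lgc{UL^-}\oplus\mathcal{A}$ for some $\mathcal{A}\subseteq\fm_m$.
\item[\rm (iii)] For all $\Si\cup\{\f_1,\ldots,\f_n\}\subseteq\fm_m$ and any variable $p$ not occurring in these formulas, $\Si\der{L}\f_1\lor\ldots\lor\f_n$ if and only if
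\[
\Si\der{L}(\f_1\to p)^{k_1}\cdots(\f_n\to p)^{k_n}\to\la*p\ \text{ for some $k_1,\ldots,k_n\in\N$ and $\la\in\N^+$.}
\]
\end{itemize}
\end{Theorem}
\begin{proof}
(i)$\,\Rightarrow\,$(ii). Since $\Si_r\der{L}p_1\lor p_2$ for each $r\in\N^+$, Lemma~\ref{l:necessary} shows that $\lgc{L}$ is weakly balanced. Let $\mathcal{A}$ be the set of multiplicative theorems of $\lgc{L}$. By (i), every disjunction of multiplicative formulas that is a theorem of $\lgc{L}$ follows from $\mathcal{A}$ in $\lgc{UL^-}$. So $\lgc{L}=\lgc{UL^-}\oplus\mathcal{A}$ by Proposition~\ref{p:standard}(c).

(ii)$\,\Rightarrow\,$(iii). If $\Si\der{L}\f_1\lor\ldots\lor\f_n$, then $\Si\cup\{\f_1\to p,\ldots,\f_n\to p\}\der{L}p$, and the displayed consequence follows by Lemmas~\ref{l:sufficient} and~\ref{l:deduction}. Conversely, substituting each $\f_j$ in turn for $p$ in that consequence gives $\Si\der{L}\De(\f_1,\ldots,\f_n)$ for the certificate $\De$ of Lemma~\ref{l:certificate}.

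(iii)$\,\Rightarrow\,$(i). We may assume that $\Si$ is finite, choose a fresh variable $p$, and substitute as in the previous paragraph.
\end{proof}

The sums in~\eqref{eq:linear} involve $0$ and are not themselves certificates. Nevertheless, the terminology is justified.

\begin{Proposition}\label{p:linear}
Every axiomatic extension $\lgc{L}$ of $\lgc{IUL^-}$ satisfying~\eqref{eq:linear} has a weak theorem of alternatives.
\end{Proposition}
\begin{proof}
By~\cite[Lemmas~3.1 and~3.2]{CGM20}, $\lgc{L}$ derives $p\lor\lnot p$ and $0\to 1$, and the right-to-left direction of~\eqref{eq:linear} holds in every extension of $\lgc{IUL^-}$ deriving these two formulas. Suppose that $\der{L}\f\lor\ps$, where $\f,\ps\in\fm_m$ are exchanged, up to equivalence, by some substitution. Then $\la\f+\mu\ps$ and $\mu\f+\la\ps$ are theorems for some $\la,\mu$ not both $0$. Since $\der{L}1+1$, so is their sum $(\la+\mu)(\f+\ps)$, and hence so is $\f+\ps$. It follows that every $\lgc{L}$-chain satisfies
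\[
\lnot(c^2)\le(\lnot c)^2 \qquad\text{and}\qquad \lnot y\le x, \ \text{ where $x=(a\to b)^r$ and $y=(b\to a)^r$.}
\]

Let $\lgc{L'}$ be the extension of $\lgc{UL^-}$ by the multiplicative theorems of $\lgc{L}$. If $c<1$ and $\lnot c<1$ in an $\lgc{L'}$-chain, then $\lnot c\le\lnot(c^2)\le(\lnot c)^2$, and similarly $c\le c^2$. So $0<c\land\lnot c\le c\cdot\lnot c\le 0$, which is impossible. Hence $\der{L'}p\lor\lnot p$, and $\lgc{L'}=\lgc{L}$ by~\eqref{eq:linear} and Proposition~\ref{p:standard}(c).

It remains to check that $\sn y\le x$ or $\sn x\le y$, as this yields $\beta_{r,1}$. Since $\sn y=\lnot(y\cdot 0)$, this is clear if $y\cdot 0=y$, and likewise if $x\cdot 0=x$. Otherwise, $0<1$ and $y\cdot\sn y\not\le 0$, so $y$ is invertible by excluded middle, and similarly so is $x$. Then $0=y\cdot\lnot y\le xy$. Taking $c=1$ above shows that $0$ is idempotent, and so not invertible. Hence $0<xy$, which gives $1\le xy$ and $\sn y\le x$.
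\end{proof}

Theorem~\ref{t:toa} also applies to many logics without excluded middle. In chains satisfying $a\le 1$, we have $\sn a=1$, so $\beta_{r,1}$ holds, and $p\lor q$ is interderivable with $\{(p\to q)\to q,(q\to p)\to p\}$. Hence every axiomatic extension of $\lgc{UL^-}\oplus\{p\to 1\}$, and so of $\lgc{MTL}$, has a weak theorem of alternatives. In idempotent chains, $a\to b=\sn a\lor b$ and $b\to a=\sn b\land a$ whenever $a<b$ (see~\cite{Raf07}). The pair $(a\to b,b\to a)$ is then $(\sn a,a)$ or $(b,\sn b)$, and again $\beta_{r,1}$ holds. So the theorem applies to uninorm mingle logic $\lgc{UL^-}\oplus\{p\to p^2,p^2\to p\}$ and its extensions by multiplicative axioms.

\section{Fragments}\label{sec:fragments}

A weak theorem of alternatives bounds the number of variables needed to axiomatize the multiplicative fragment. The following is immediate from Lemmas~\ref{l:certificate} and~\ref{l:sufficient}.

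\begin{Corollary}\label{c:bounded}
If $\mathcal{A}\subseteq\fm_m$ and $\lgc{UL^-}\oplus\mathcal{A}$ is weakly balanced, then its multiplicative fragment is axiomatized by $\mathcal{A}$, a set of axioms in three variables, modus ponens, and the rules $\la*p\,/\,p$ $(\la\in\N^+)$.
\end{Corollary}

A logic has a \emph{local deduction theorem} if there is a family of finite sets of formulas $D(p,q)$ such that $\Si\cup\{\f\}\vdash\ps$ if and only if $\Si\vdash D(\f,\ps)$ for some $D$ in the family.

\begin{Theorem}\label{t:ldt}
Let $\mathcal{A}$ be a set of $0$-free multiplicative formulas. Then $\lgc{L}=\lgc{UL^-}\oplus\mathcal{A}$ has a weak theorem of alternatives if and only if its multiplicative fragment has a local deduction theorem.
\end{Theorem}
\begin{proof}
If $\lgc{L}$ has a weak theorem of alternatives, then it is weakly balanced, and the sets $\{p^k\to\la*q\}$ form a suitable family by Lemmas~\ref{l:deduction}, \ref{l:certificate}, and~\ref{l:sufficient}.

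Conversely, let $r\in\N^+$. Since $\Si_r\cup\{p_1\to p_2\}\der{L}p_2$ and $\Si_r\cup\{p_2\to p_1\}\der{L}p_1$, a local deduction theorem provides a set
\[
\De=D(p_1\to p_2,p_2)\cup D'(p_2\to p_1,p_1)
\]
such that $\Si_r\der{L}\De$ and, by Proposition~\ref{p:standard}(a), $\De\der{L}p_1\lor p_2$. As $\mathcal{A}$ is $0$-free, we may replace $0$ by $1$ in $\De$. The proof of Lemma~\ref{l:necessary} uses the fact that $\De$ entails $p_1\lor p_2$ only in $\lgc{L}$-chains and in $(\m{S}\times\m{S})/F$. The latter is now also an $\lgc{L}$-chain, because validity of $0$-free multiplicative formulas passes from $\m{C}$ to $\m{S}\times\m{S}$ and its quotients. So $\lgc{L}$ is weakly balanced and Theorem~\ref{t:toa} applies.
\end{proof}

Without a theorem of alternatives, the fragments can still be axiomatized by rules modelled on the classical criteria for extending partial orders on groups (see~\cite{Fuc63}). Let $\chi_{i,0}:=p_i\to q_i$ and $\chi_{i,1}:=q_i\to p_i$. A \emph{split rule} has, for some $m\in\N$ and exponents $k(\ep,i)\in\N$, the conclusion $p$ and the $2^m$ premises
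\[
(\chi_{1,\ep_1})^{k(\ep,1)}\cdots(\chi_{m,\ep_m})^{k(\ep,m)}\to p \qquad (\ep\in\{0,1\}^m).
\]
The proof of the next result uses only standard methods.

\begin{Proposition}\label{p:split}
The split rules axiomatize the implicational fragment of $\lgc{UL^-}$ relative to $\lgc{BCI}$, and, for any $\mathcal{A}\subseteq\fm_m$, the multiplicative fragment of $\lgc{UL^-}\oplus\mathcal{A}$ relative to $\lgc{MILL}\oplus\mathcal{A}$.
\end{Proposition}
\begin{proof}
The rules are sound, since in a chain one of $\chi_{i,0},\chi_{i,1}$ holds for each $i$. Suppose that $\f$ is not derivable from $\Si$ with the split rules, and consider all ways of adding to $\Si$ one of $\ps\to\chi$ and $\chi\to\ps$ for each pair of formulas $\ps,\chi$. If each resulting set derived $\f$ in the base logic, then by compactness of the space of choices finitely many pairs would suffice, and Lemma~\ref{l:deduction} would supply the premises of a split rule with conclusion $\f$. So the base logic has a theory $T\supseteq\Si$ with $\f\notin T$ such that the relation $\ps\to\chi\in T$ is a total preorder. In the multiplicative case, the associated quotient is a chain that validates $\mathcal{A}$ and refutes the consequence.

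In the implicational case, let ${\uparrow}\Gamma:=\{\ps\mid\Gamma\to\ps\in T\}$ for each finite multiset $\Gamma$ of formulas. These sets are upward closed, and hence nested. Setting $\Gamma\preceq\Gamma'$ if ${\uparrow}\Gamma'\subseteq{\uparrow}\Gamma$ therefore defines a total preorder on the monoid of multisets. It is compatible with multiset union, since $\ps\in{\uparrow}(\Gamma\uplus\Pi)$ if and only if $\Pi\to\ps\in{\uparrow}\Gamma$. So its downsets form a chain, with $X\to Y=\{\Gamma\mid\Gamma\uplus\Pi\in Y\text{ for all }\Pi\in X\}$. The downset generated by the multiset $[\ps]$ is $v(\ps):=\{\Gamma\mid\Gamma\to\ps\in T\}$. Hence $v(\ps\to\chi)=v(\ps)\to v(\chi)$, and exactly the members of $T$ hold under $v$.
\end{proof}

\section{Parity}\label{sec:parity}

The split rules use arbitrarily many variables. We show now that this cannot be avoided for $\lgc{UL^-}$ or $\lgc{IUL^-}$, even if only theorems are to be derived. The idea is that residuation in a chain can round down to a discrete group of invertible elements. This lets a formula express that a sum of an odd number of odd integers is odd. We then build a partially ordered model in which each summand is measured in its own unit, and a few elements never suffice to compare all the units. The argument was suggested by the limitations of split cuts in integer programming~\cite{CKS90,DG13}, but uses no results from that area.

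Fix an odd number $m\ge 5$, and read indices $i\in\{1,\ldots,m\}$ modulo $m$. For variables $x_i$, $y_i$, and $z$, define
\[
a_i:=y_ix_{i+1}, \quad b_i:=x_iy_{i+1}, \quad l_i:=a_i\to b_i, \quad r_i:=b_i\to a_i, \quad g_i:=x_i^2\to y_i^2, \quad \kappa:=z\cdot\sn z.
\]
Every residuated pomonoid satisfies $\kappa\le 1$ and, for each $i$, the inequalities
\begin{align*}
&\text{(E1)} && g_i\cdot\sn g_i\le 1, \qquad l_i\cdot\sn l_i\le 1, \qquad r_i\cdot\sn r_i\le 1,\\
&\text{(E2)} && g_ix_i^2\le y_i^2,\\
&\text{(E3)} && l_i\le a_ib_i\to b_i^2, \qquad r_i\le a_ib_i\to a_i^2,\\
&\text{(E4)} && a_i\to\kappa b_i\le l_i, \qquad \kappa\le b_i\to\kappa b_i.
\end{align*}
Let $\pi$ be the product of the formulas $(t\to s)\cdot\sn(t\to t)$, taken over all these inequalities $s\le t$.

\begin{Lemma}\label{l:parity}
$\der{UL^-}\pi^N\to\kappa$ for some $N\in\N$.
\end{Lemma}
\begin{proof}
Since $t\to s\le t\to t$, each factor of $\pi$ is at most $1$. By Proposition~\ref{p:standard}, it therefore suffices to show that $\pi\ge 1$ implies $\kappa\ge 1$ in any chain. If $\pi\ge 1$, then each factor is $1$, and $t\to s\ge 1$ because $\sn(t\to t)\le 1$. So (E1)--(E4) are all equalities.

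By (E1), $g_i$, $l_i$, and $r_i$ are invertible. By (E2), $b_i^2=g_{i+1}g_i^{-1}a_i^2$, and so $l_i=g_{i+1}g_i^{-1}r_i$ by (E3). Hence $l_1\cdots l_m=r_1\cdots r_m$. Writing $d_i:=l_ir_i$, we obtain
\begin{equation}\label{eq:square}
d_1\cdots d_m=(l_1\cdots l_m)^2.
\end{equation}
Also $a_il_ir_il_i\le b_i$, so $d_il_i\le l_i$ and $d_i\le 1$.

Suppose that $d_i<1$ for all $i$. If $h<1$ is invertible, then $l_ih^{-1}>l_i$, so $a_il_ih^{-1}>b_i$. Hence $hl_i^{-1}\le r_i$, that is, $h\le d_i$. Thus there is a greatest invertible element $d<1$, and $d_i=d$ for all $i$. As $m$ is odd, \eqref{eq:square} shows that $d=h^2$ for some invertible $h$. But then $d<h<1$, a contradiction.

So $d_i=1$ for some $i$. Using (E4), we get $b_i=b_ir_il_i\le a_il_i\le\kappa b_i$, and then $1\le b_i\to\kappa b_i=\kappa$.
\end{proof}

We now construct a residuated pomonoid in which this theorem fails. Let $H$ be the free abelian group on $\tau,h_1,\ldots,h_m$, written additively, and define
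\[
H_0:=\langle h_1,\ldots,h_m\rangle, \qquad G:=\langle 2h_1,\ldots,2h_m,\ h_1+\cdots+h_m\rangle, \qquad v_i:=\tau+h_1+\cdots+h_{i-1} \quad (1\le i\le m).
\]
Then $h_i\notin G$, and $v_{i+1}-v_i\in G+h_i$ for every $i$, including $i=m$. Call a set of indices \emph{admissible} if it is contained in some $\{i,i+1\}$. For admissible $S$, let $U_S$ be the subgroup of $H$ generated by $G$, $2\tau$, and the $v_i$ with $i\in S$. Since $2v_i\in U_\emptyset$, comparing coefficients of $\tau$ gives
\begin{equation}\label{eq:cosets}
U_S\cap H_0=G\ \text{ if }|S|\le 1, \qquad\quad U_{\{i,i+1\}}\cap H_0=G\cup(G+h_i).
\end{equation}
For $i\ne j$, define $s_{ij}\colon H_0\to\Z$ by $s_{ij}(c_1h_1+\cdots+c_mh_m):=c_i+c_j$. We partially order $H$ by setting $\xi\le\eta$ if $\eta-\xi\in H_0$ and $s_{ij}(\eta-\xi)\ge 0$ for all $i\ne j$. Each of these maps is even on $G$ and takes the value $0$ or $1$ on each of $h_1,\ldots,h_m$. Hence
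\begin{equation}\label{eq:least}
h_i \text{ is the least element $\xi\ge 0$ of } G+h_i.
\end{equation}

Let $M$ be the set of triples $(\alpha,\xi,\ep)$ such that $\alpha\in\N^m$ has admissible support $|\alpha|:=\{i\mid\alpha_i\ne 0\}$, $\xi\in U_{|\alpha|}$, and $\ep\in\{0,1\}$. Let $B:=M\cup\{\bot,\top\}$, with least element $\bot$, greatest element $\top$, and
\begin{align*}
(\alpha,\xi,\ep)\le(\beta,\eta,\ep') \ &:\Longleftrightarrow\ \alpha=\beta, \text{ and either $\xi<\eta$, or $\xi=\eta$ and $\ep\le\ep'$,}\\
(\alpha,\xi,\ep)\cdot(\beta,\eta,\ep') \ &:=\
\begin{cases}
(\alpha+\beta,\xi+\eta,\ep\ep') & \text{if $|\alpha+\beta|$ is admissible,}\\
\top & \text{otherwise.}
\end{cases}
\end{align*}
Let also $\bot\cdot c:=\bot$ for all $c$, and $\top\cdot c:=\top$ for $c\ne\bot$. Since subsets of admissible sets are admissible, this defines a commutative monoid $\m{B}$ with unit $(0,0,1)$ and an order-preserving product. We write $\ep\Rightarrow\ep'$ for Boolean implication.

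\begin{Lemma}\label{l:residuated}
$\m{B}$ is a residuated pomonoid. If $a\to b\in M$, then $a,b\in M$. For $a=(\alpha,\xi,\ep)$ and $b=(\beta,\eta,\ep')$ in $M$, writing $\gamma:=\beta-\alpha$ and $\delta:=\eta-\xi$,
\[
a\to b=
\begin{cases}
(\gamma,\delta,\ep\Rightarrow\ep') & \text{if $\gamma\in\N^m$ and $\delta\in U_{|\gamma|}$,}\\
(\gamma,\delta-h_i,1) & \text{if $\gamma\in\N^m$, $\delta\notin U_{|\gamma|}$, $|\beta|=\{i,i+1\}$, and $\delta-h_i\in U_{|\gamma|}$,}\\
\bot & \text{otherwise.}
\end{cases}
\]
\end{Lemma}
\begin{proof}
We must find the greatest $c$ such that $ac\le b$. This is $\top$ if $a=\bot$ or $b=\top$, and is $\bot$ in the remaining cases where $a\notin M$ or $b\notin M$. Let $a,b\in M$. Any solution $c\ne\bot$ has the form $(\gamma,\zeta,\nu)$ with $\gamma\in\N^m$, $\zeta\in U_{|\gamma|}$, and $\zeta\le\delta$. If $\delta\in U_{|\gamma|}$, the greatest solution is clearly the one displayed. Otherwise, for any such solution, $\delta-\zeta$ lies in $U_{|\beta|}\cap H_0$ but not in $G$. By~\eqref{eq:cosets}, $|\beta|=\{i,i+1\}$ and $\delta-\zeta\in G+h_i$ for some $i$. So $\delta-h_i\in U_{|\gamma|}$, and $\zeta\le\delta-h_i$ by~\eqref{eq:least}. Conversely, if $\delta-h_i\in U_{|\gamma|}$, then $(\gamma,\delta-h_i,1)$ is a solution, since $\delta-h_i<\delta$.
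\end{proof}

Define the \emph{degree} of $(\alpha,\xi,\ep)\in M$ to be $(\alpha,k)\in\Z^{m+1}$, where $k$ is the coefficient of $\tau$ in $\xi$. Whenever a product or residual lies in $M$, so do its arguments, and its degree is their sum or difference, respectively. Regarding the group $\Z^{m+1}$ as a residuated pomonoid ordered by equality, it follows that
\[
A:=\{(\deg a,a)\mid a\in M\}\cup\big(\Z^{m+1}\times\{\bot,\top\}\big)
\]
is a subalgebra $\m{A}$ of $\Z^{m+1}\times\m{B}$. We identify $a\in M$ with $(\deg a,a)$, and call the first coordinate of any element of $\m{A}$ its degree. Thus $\m{A}$ consists of $M$ together with a bottom and a top element in each degree.

\begin{Lemma}\label{l:fails}
There is a valuation into $\m{A}$ under which $\pi=1$ and $\kappa<1$.
\end{Lemma}
\begin{proof}
Let $\m{e}_1,\ldots,\m{e}_m$ be the unit vectors of $\N^m$, and assign
\[
x_i:=(\m{e}_i,0,1), \qquad y_i:=(\m{e}_i,v_i,1), \qquad z:=(0,0,0).
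\]
Then $a_i=(\m{e}_i+\m{e}_{i+1},v_i,1)$ and $b_i=(\m{e}_i+\m{e}_{i+1},v_{i+1},1)$. Let $\delta_i:=v_{i+1}-v_i$, noting that $\pm\delta_i\in G+h_i$. Lemma~\ref{l:residuated} gives
\begin{align*}
g_i&=(0,2v_i,1), & l_i&=a_ib_i\to b_i^2=a_i\to\kappa b_i=(0,\delta_i-h_i,1),\\
\kappa&=b_i\to\kappa b_i=(0,0,0), & r_i&=a_ib_i\to a_i^2=(0,-\delta_i-h_i,1).
\end{align*}
Every element $(0,\xi,1)$ of $M$ is invertible, so (E1)--(E4) are equalities between elements of $M$. Since $a\to a=1$ for all $a\in M$, we obtain $\pi=1$.
\end{proof}

Small subalgebras of $\m{A}$, on the other hand, embed into products of chains.

\begin{Lemma}\label{l:local}
Let $\m{A}'$ be a subalgebra of $\m{A}$ generated by $n$ elements, where $2n<m$. For each $c\in A'$ with $c\not\ge 1$, there is a linear filter of $\m{A}'$ that does not contain $c$.
\end{Lemma}
\begin{proof}
Choose an index $j$ that is not in the support of any generator belonging to $M$. By Lemma~\ref{l:residuated}, $j$ is not in the support of any element of $A'\cap M$. Define $s_*\colon H_0\to\Z$ by $s_*(h_j):=2$ and $s_*(h_i):=1$ for $i\ne j$. Since $m+1$ is even, $s_*$ is even on $G$. Moreover,
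\[
s_*=\frac{2}{m-1}\sum_{i\ne j}s_{ij}\ +\ \frac{m-3}{(m-1)(m-2)}\sum_{\substack{i<k\\ i,k\ne j}}s_{ik},
\]
so $s_*(\xi)>0$ whenever $\xi>0$.

Choose a total group order on $\Z^{m+1}$ in which the degree of $c$ is at most $0$. The elements of $M$ of degree $0$ are the triples $(0,\xi,\ep)$ with $\xi\in G$. For $s$ equal to $s_*$ or to some $s_{ik}$, let $F_s\subseteq A'$ consist of the elements of positive degree, the top element of degree $0$ (if it is in $A'$), and those $(0,\xi,\ep)\in A'$ of degree $0$ such that
\[
\begin{cases}
s(\xi)\ge 0 & \text{if $s=s_{ik}$,}\\
s(\xi)>0, \text{ or } s(\xi)=0 \text{ and } \ep=1 & \text{if $s=s_*$.}
\end{cases}
\]
Each $F_s$ is a submonoid, and it is upward closed; for $s_*$, this uses the strict positivity just noted.

To see that $F_s$ is linear, let $a,b\in A'$. If their degrees differ, then $a\to b$ or $b\to a$ has positive degree. If their degrees agree and one of them is not in $M$, then they are comparable. So let $a=(\alpha,\xi,\ep)$ and $b=(\alpha,\xi+\delta,\ep')$ with $\delta\in H_0$. If $\delta\in G$, then
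\[
a\to b=(0,\delta,\ep\Rightarrow\ep') \quad\text{and}\quad b\to a=(0,-\delta,\ep'\Rightarrow\ep),
\]
and one of these is in $F_s$. Otherwise, by~\eqref{eq:cosets}, $|\alpha|=\{i,i+1\}$ and $\delta\in G+h_i$ for some $i\ne j$, and
\[
a\to b=(0,\delta-h_i,1) \quad\text{and}\quad b\to a=(0,-\delta-h_i,1).
\]
The integers $s(\delta-h_i)$ and $s(-\delta-h_i)$ are even, and their sum is $-2s(h_i)\ge-2$. So one of them is non-negative, and again $a\to b\in F_s$ or $b\to a\in F_s$.

Finally, if $c$ has negative degree or is the bottom element of degree $0$, then no $F_s$ contains $c$. If $c=(0,\xi,\ep)$ has degree $0$ and $\xi\not\ge 0$, then some $F_{s_{ik}}$ omits $c$. The only remaining possibility is $c=(0,0,0)$, which is not in $F_{s_*}$.
\end{proof}

To accommodate negation, we use Meyer's reflection construction (\cite{Mey73}; see also~\cite{GR04}). For a residuated pomonoid $\m{D}$, let $R(\m{D})$ have universe $D\cup\{\bar a\mid a\in D\}\cup\{-\infty,+\infty\}$. Extend the order and product of $\m{D}$ by setting, for $a,b\in D$,
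\[
-\infty<a<\bar b<+\infty, \qquad \bar a\le\bar b\ :\Longleftrightarrow\ b\le a, \qquad a\cdot\bar b:=\overline{a\to b}, \qquad \bar a\cdot\bar b:=+\infty,
\]
where $-\infty$ is absorbing and $+\infty\cdot c:=+\infty$ for $c\ne-\infty$. This gives a commutative monoid. Let $0:=\bar 1$, and let $\lnot$ exchange $a$ with $\bar a$ and $-\infty$ with $+\infty$. By inspection, $cd\le 0$ if and only if $c\le\lnot d$. Hence $R(\m{D})$ is an involutive residuated pomonoid with $c\to d=\lnot(c\cdot\lnot d)$. It contains $\m{D}$ as a subalgebra for $\cdot,\to,1$, and it is a chain if $\m{D}$ is. Each homomorphism $\m{D}\to\m{D}'$ extends in the obvious way to a homomorphism $R(\m{D})\to R(\m{D}')$ that preserves $0$ and the bounds.

\begin{Theorem}\label{t:main}
For each $n\in\N$, there is an implicational theorem of $\lgc{UL^-}$ that cannot be derived using the multiplicative rules that have at most $n$ variables and are sound for $\lgc{IUL^-}$.
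\end{Theorem}
\begin{proof}
Take an odd $m\ge 5$ with $m>2n$, and construct $\m{A}$ as above. We claim that every rule of the stated kind preserves the property of holding under a valuation into $R(\m{A})$. Suppose that its premises hold and its conclusion takes a value $c\not\ge 1$. The values of its variables lie in $R(\m{A}')$ for some $n$-generated subalgebra $\m{A}'$ of $\m{A}$, and either $c\in A'$ or $c=-\infty$. In the first case, let $F$ be a linear filter of $\m{A}'$ omitting $c$, given by Lemma~\ref{l:local}. In the second case, let $F:=A'$. The rule then fails in the involutive chain $R(\m{A}'/F)$, a contradiction. It follows that every formula derivable using these rules holds under all valuations into $R(\m{A})$.

By Lemmas~\ref{l:parity} and~\ref{l:fails}, the $0$-free formula $\theta:=\pi^N\to\kappa$ is a theorem of $\lgc{UL^-}$ that fails in $R(\m{A})$. It remains to remove $\cdot$ and $1$, which we do by a double negation translation. For a fresh variable $q$, define
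\[
p^\circ:=(p\to q)\to q, \quad 1^\circ:=q\to q, \quad (\f\to\ps)^\circ:=\f^\circ\to\ps^\circ, \quad (\f\cdot\ps)^\circ:=(\f^\circ\to(\ps^\circ\to q))\to q.
\]
Let $q$ take the value $c$ in a chain $\m{C}$. The image of the nucleus $a\mapsto(a\to c)\to c$ is a chain $\m{C}_c$ with the order and residual of $\m{C}$, product $(ab\to c)\to c$, and unit $c\to c$ (see, e.g.,~\cite{GJKO07}). The value of $\theta^\circ$ in $\m{C}$ is a value of $\theta$ in $\m{C}_c$, and so is at least $c\to c\ge 1$. Hence $\theta^\circ$ is an implicational theorem of $\lgc{UL^-}$. But when $q$ takes the value $0$ in $R(\m{A})$, the formulas $\theta^\circ$ and $\theta$ have the same value. So $\theta^\circ$ fails in $R(\m{A})$ and is not derivable.
\end{proof}

\begin{Corollary}\label{c:main}
Let $\lgc{L}$ be any logic between $\lgc{UL^-}$ and $\lgc{IUL^-}$, and let $\{\to\}\subseteq\mathcal{C}\subseteq\{\to,\cdot,1,0\}$. No axiom system in the connectives $\mathcal{C}$ that is sound for $\lgc{L}$ and uses finitely many variables derives all the theorems of $\lgc{L}$ in these connectives. In particular, these theorems have no finite axiomatization with modus ponens.
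\end{Corollary}

Since reflections are bounded, the same proof applies to $\lgc{UL}$ and $\lgc{IUL}$ with the additive constants allowed in $\mathcal{C}$. The construction also rules out a theorem of alternatives for these logics in a wider sense than that of Section~\ref{sec:alternatives}: the witnesses may contain $0$, and need only entail the disjunction in the logic itself.

\begin{Corollary}\label{c:none}
Let $\lgc{L}$ be any logic between $\lgc{UL^-}$ and $\lgc{IUL^-}$. Although $\der{L}(p\to q)\lor(q\to p)$, there is no set $\De(p_1,p_2)\subseteq\fm_m$ such that $\De\der{L}p_1\lor p_2$ and $\der{L}\De(p\to q,q\to p)$.
\end{Corollary}
\begin{proof}
Under the valuation of Lemma~\ref{l:fails}, $l_1=1$, and $r_1=(0,-2h_1,1)$ is invertible and less than $1$. Applying Lemma~\ref{l:local} to the subalgebra generated by $a_1$ and $b_1$, we obtain a chain $\m{C}$ with elements $a,b$ such that $a\to b=1$ and $y:=b\to a<1$ is invertible. Let $\m{Y}$ be the subgroup of $\m{C}$ generated by $y$. Suppose that $\De$ exists, and let $t\in\De$. Then $t(1,y)\ge 1$ and $t(y,1)\ge 1$ in $R(\m{C})$, and hence in its subalgebra $R(\m{Y})$. Considering the two projections, it follows that $t((1,y),(y,1))\ge 1$ in $R(\m{Y}\times\m{Y})$. Multiplication is a homomorphism $\m{Y}\times\m{Y}\to\m{Y}$, so $t(y,y)\ge 1$ in the involutive chain $R(\m{Y})$. As $t\in\De$ was arbitrary, $y\ge 1$, a contradiction.
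\end{proof}

We note finally that Theorem~\ref{t:main} concerns rules that are sound for the logic. It leaves open whether the implicational theorems of $\lgc{UL}$ can be generated by a finite system that uses rules which are admissible but not derivable.

\begin{thebibliography}{99}

\bibitem{Avr87} A.~Avron, A constructive analysis of RM, J. Symbolic Logic 52 (1987) 939--951.

\bibitem{Avr88} A.~Avron, The semantics and proof theory of linear logic, Theoret. Comput. Sci. 57 (1988) 161--184.

\bibitem{CHH07} P.~Cintula, P.~H{\'a}jek, R.~Hor{\v c}{\'\i}k, Formal systems of fuzzy logic and their fragments, Ann. Pure Appl. Logic 150 (2007) 40--65.

\bibitem{CHN13} P.~Cintula, R.~Hor{\v c}{\'\i}k, C.~Noguera, Nonassociative substructural logics and their semilinear extensions: axiomatization and completeness properties, Rev. Symb. Log. 6 (2013) 394--423.

\bibitem{CGM20} A.~Colacito, N.~Galatos, G.~Metcalfe, Theorems of alternatives for substructural logics, arXiv:2002.11419 (2020).

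\bibitem{CGMS21} A.~Colacito, N.~Galatos, G.~Metcalfe, S.~Santschi, From distributive $\ell$-monoids to $\ell$-groups, and back again, arXiv:2103.00146 (2021).

\bibitem{CKS90} W.~Cook, R.~Kannan, A.~Schrijver, Chv{\'a}tal closures for mixed integer programming problems, Math. Program. 47 (1990) 155--174.

\bibitem{DG13} S.~Dash, O.~G{\"u}nl{\"u}k, On $t$-branch split cuts for mixed-integer programs, Math. Program. 141 (2013) 591--599.

\bibitem{Fuc63} L.~Fuchs, Partially Ordered Algebraic Systems, Pergamon Press, 1963.

\bibitem{GJKO07} N.~Galatos, P.~Jipsen, T.~Kowalski, H.~Ono, Residuated Lattices: An Algebraic Glimpse at Substructural Logics, Elsevier, 2007.

\bibitem{GR04} N.~Galatos, J.~G.~Raftery, Adding involution to residuated structures, Studia Logica 77 (2004) 181--207.

\bibitem{MM07} G.~Metcalfe, F.~Montagna, Substructural fuzzy logics, J. Symbolic Logic 72 (2007) 834--864.

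\bibitem{Mey73} R.~K.~Meyer, On conserving positive logics, Notre Dame J. Formal Logic 14 (1973) 224--236.

\bibitem{Raf07} J.~G.~Raftery, Representable idempotent commutative residuated lattices, Trans. Amer. Math. Soc. 359 (2007) 4405--4427.

\bibitem{Rep83} V.~B.~Repnitskii, Bases of identities of varieties of lattice-ordered semigroups, Algebra i Logika 22 (1983) 649--665.

\bibitem{Wan26} S.-M.~Wang, Density elimination for involutive uninorm logic: a revised proof and Lean formalization, arXiv:2612.03715 (2026).

\end{thebibliography}

\end{document}
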